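\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{{\bf The classification of rational $K$-matrices\\ that are not quasi-classical}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. A rational $K$-matrix is an invertible rational solution of the reflection equation for finite-dimensional irreducible modules of the Yangian $Y(\g)$. It is called quasi-classical if its leading coefficient at infinity is invertible. Gombor showed that quasi-classical $K$-matrices are governed by involutions of $\g$. We classify all the others, for every $\g$ and all irreducible modules. They exist exactly when a $\g$-invariant $K$-matrix exists. In that case they are in bijection, up to scalar factors, with the nonzero $Q\in\g$ such that $(\ad Q)^3=0$, and we give a closed formula for them. In particular such solutions occur in types $G_2$ and $F_4$. As a further consequence we list all $K$-matrices of the XXX chain of arbitrary spin.
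\end{abstract}

\section{Yangians and $R$-matrices}

Throughout the paper $\g$ is a finite-dimensional simple Lie algebra over $\C$. Let $(\,,)$ be the invariant form for which long roots have square length $2$. Let $\{T_a\}$, $\{T^a\}$ be dual bases of $\g$ and put $\Omega=\sum_a T_a\otimes T^a$. Subscripts $1,2$ on an operator indicate tensor factors, and $P$ is the flip of the two factors.

The \emph{Yangian} $Y$ \cite{Dr} is a Hopf algebra generated by $\g$ and by elements $J(x)$ depending linearly on $x\in\g$. We have $[x,J(y)]=J([x,y])$; the other defining relations will not be used. The elements of $\g$ are primitive, and
\begin{equation}\label{cop}
\Delta(J(x))=J(x)\otimes1+1\otimes J(x)+\tfrac12[x\otimes 1,\Omega].
\end{equation}
For a $Y$-module $A$, the shifted module $A(u)$ has the same $\g$-action, and $J(x)$ acts on it as $J(x)+ux$.

\begin{lem}\label{R}{\rm (\cite[Theorems 3, 4]{Dr}; see also \cite{GTW}).}
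Let $A,B$ be finite-dimensional irreducible $Y$-modules. There is a rational function $R_{AB}(u)$ with values in $\End(A\otimes B)$ such that {\rm (i), (ii)} hold.
\begin{enumerate}
\item[{\rm (i)}] $\check R_{AB}(u-v)=PR_{AB}(u-v)$ is a $Y$-linear map $A(u)\otimes B(v)\to B(v)\otimes A(u)$.
\item[{\rm (ii)}] As $u\to\infty$,
$$
R_{AB}(u)=1+\frac{\Omega}{u}+\frac1{u^2}\Big(\frac{\Omega^2}{2}+\sum_a T_a\otimes J(T^a)-\sum_a J(T_a)\otimes T^a\Big)+O(u^{-3}).
$$
\end{enumerate}
\end{lem}

Here $R_{AB}(u)$ is the image of the universal $R$-matrix, multiplied by a scalar series $1+O(u^{-3})$ that makes it rational. It commutes with the diagonal action of $\g$.

For the rest of the paper, fix finite-dimensional irreducible $Y$-modules $V,V'$ of equal dimension greater than $1$. Then $\g$ acts faithfully on each of them, so both trace forms on $\g$ are nondegenerate. We fix
$$
R=R_{VV},\qquad R'=R_{VV'},\qquad R''=R_{V'V'},
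$$
taking the same function three times if $V'=V$.

\begin{lem}\label{schur}
Let $c\in\End(V)$ commute with $\g$. Assume that $c_1+c_2$ commutes with $R(u)$, or that $c$ is invertible and $c\otimes c$ commutes with $R(u)$. Then $c$ is a scalar.
\end{lem}
\begin{proof}
Put $j(y)=[c,J(y)]$ in the first case and $j(y)=cJ(y)c^{-1}-J(y)$ in the second. The coefficient of $u^{-2}$ gives $\sum_aT_a\otimes j(T^a)=\sum_a j(T_a)\otimes T^a$. Hence $j(\g)$ lies in the image of $\g$ in $\End(V)$. Since $c$ commutes with $\g$, we have $\tr(j(y)y')=0$ for all $y'\in\g$. Therefore $j=0$, and Schur's lemma applies.
\end{proof}

\section{$K$-matrices}

Let $\cH=\Hom(V,V')\otimes\C(u)$. This is a $\g$-module under $[x,\varphi]=x\varphi-\varphi x$. For $A,B\in\cH$ define
$$
\cE(A,B)=B_2(v)R'_{21}(u+v)A_1(u)R_{12}(u-v)-R''_{21}(u-v)A_1(u)R'_{12}(u+v)B_2(v).
$$

\begin{defn}(\cite{Ch,Sk}).
A \emph{$K$-matrix} is an invertible element $K\in\cH$ that satisfies the \emph{reflection equation} $\cE(K,K)=0$. Two $K$-matrices are \emph{equivalent} if they differ by a factor in $\C(u)^\times$.
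\end{defn}

For $V'=V$ this is the standard reflection equation. Taking for $V'$ the dual of $V$ gives the twisted one. In braided form the equation reads
\begin{multline}\label{braid}
(1\otimes K(v))\,\check R'(u+v)\,(1\otimes K(u))\,\check R(u-v)\\
=\check R''(u-v)\,(1\otimes K(u))\,\check R'(u+v)\,(1\otimes K(v)).
\end{multline}
If $K(w)$ is viewed as a map $V(w)\to V'(-w)$, then both sides map $V(u)\otimes V(v)$ to $V'(-u)\otimes V'(-v)$, and every factor $\check R$ is $Y$-linear.

\begin{defn}
Let $K$ be a $K$-matrix, and write $K(u)=u^n(K_\infty+O(u^{-1}))$ with $K_\infty\neq0$. We call $K_\infty$ the \emph{leading coefficient} of $K$. We call $K$ \emph{quasi-classical} if $K_\infty$ is invertible. The \emph{symmetry algebra} of $K$ is
$$
\h=\{x\in\g:\ [x,K(u)]=0\}.
$$
We call $K$ \emph{invariant} if $\h=\g$.
\end{defn}

\begin{note}
For the vector representations of the classical algebras, $K$-matrices were found by solving the equation directly \cite{A1,A2}. The answers include solutions such as $1+uQ$ with $Q^2=0$, which are not quasi-classical. For general $\g$, $K$-matrices have been constructed from twisted Yangians \cite{DMS,Ma,UK}. The main general classification result is due to Gombor \cite{Go}. He proved that the symmetry algebra of a quasi-classical $K$-matrix is the fixed-point algebra of an involution of $\g$. He also examined some solutions that are not quasi-classical, and found that their symmetry algebras are not reductive. To our knowledge the classification of these remaining solutions has been open. We obtain it in Theorem~\ref{main}.
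\end{note}

\begin{lem}\label{lead}
Let $K$ be a $K$-matrix. Then
$$
(K_\infty\otimes K_\infty)R_{12}(z)=R''_{21}(z)(K_\infty\otimes K_\infty).
$$
\end{lem}
\begin{proof}
Put $u=v+z$ in the reflection equation and take the leading coefficient as $v\to\infty$.
\end{proof}

\section{The symmetry algebra of a $K$-matrix}

In this section $K$ is an arbitrary $K$-matrix with symmetry algebra $\h$. We put
$$
\m=\h^\perp,\qquad \n=\h\cap\m,\qquad \p=\h+\m .
$$
We will show that $\p$ is parabolic. Since $K_\infty$ may be singular, we do not work with $K_\infty$ directly. We work with the limit at infinity of the graph of conjugation by $K$.

\begin{defn}
Consider the pairs of power series $X\in\End(V)[[v^{-1}]]$, $X'\in\End(V')[[v^{-1}]]$ such that $K(v)X(v)=X'(v)K(v)$. Let $\mathcal A$ be the set of their constant terms $(X_0,X'_0)$.
\end{defn}

The set $\mathcal A$ is a subalgebra of $\End(V)\times\End(V')$. Each of its elements satisfies
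\begin{equation}\label{A}
\tr X_0=\tr X_0',\qquad K_\infty X_0=X_0'K_\infty .
\end{equation}
The first equation holds because $K(v)$ is invertible.

\begin{lem}\label{pairs}
The algebra $\mathcal A$ contains $(x,x)$ for all $x\in\h$ and $(y,-y)$ for all $y\in\m$.
\end{lem}
\begin{proof}
The first assertion is clear. For the second, write the reflection equation as $K_2(v)S=S'K_2(v)$, where
$$
S=R'_{21}(u+v)K_1(u)R_{12}(u-v),\qquad S'=R''_{21}(u-v)K_1(u)R'_{12}(u+v).
$$
Expand in $v^{-1}$ over $\C(u)$. With $L=\sum_a[T_a,K(u)]\otimes T^a$ we find
$$
S=K_1(u)+v^{-1}L+O(v^{-2}),\qquad S'=K_1(u)-v^{-1}L+O(v^{-2}).
$$
Subtract $K_1(u)$ from $S$ and $S'$, multiply by $v$, and apply a $\C$-linear functional $f:\cH\to\C$ to the first tensor factor. This shows that $(y,-y)\in\mathcal A$ for $y=\sum_af([T_a,K])T^a$. The kernel of the map $x\mapsto[x,K]$ is $\h$. So $y$ runs over $\h^\perp$ as $f$ varies.
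\end{proof}

We use the following criterion.

\begin{lem}\label{bou}{\rm (\cite[Ch.~VIII, \S10, Theorem 1]{Bo}).}
Let $\mathfrak q$ be a subalgebra of $\g$. If $\mathfrak q^\perp$ is a subalgebra that acts by nilpotent operators on a faithful finite-dimensional module, then $\mathfrak q$ is parabolic.
\end{lem}

\begin{prop}\label{par}
We have $[\m,\m]\subseteq\h$. Moreover $\p$ is a parabolic subalgebra with nilradical $\n$.
\end{prop}
\begin{proof}
Let $\mathfrak l$ be the set of $(x,x')\in\g\oplus\g$ whose image lies in $\mathcal A$. This is a Lie subalgebra. By (\ref{A}) it is isotropic for the nondegenerate form $\tr_V(xy)-\tr_{V'}(x'y')$. Hence $\dim\mathfrak l\leq\dim\g$. By Lemma~\ref{pairs} and $\dim\h+\dim\m=\dim\g$, we get
$$
\mathfrak l=\{(x+y,\,x-y):\ x\in\h,\ y\in\m\}.
$$
Taking the bracket of $(y,-y)$ and $(y',-y')$ shows that $[\m,\m]\subseteq\h$.

The first projection of $\mathfrak l$ is $\p$, so $\p$ is a subalgebra. We have $\p^\perp=\n=\{x:(x,0)\in\mathfrak l\}$, and this is an ideal of $\p$. For $x\in\n$ and $k\geq1$ the pair $(x^k,0)$ lies in $\mathcal A$, so $\tr_V x^k=0$. Thus $x$ is nilpotent on $V$. By Lemma~\ref{bou} the subalgebra $\p$ is parabolic. Its nilradical is $\p^\perp=\n$.
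\end{proof}

The passage from a Lagrangian subalgebra of $\g\oplus\g$ to a parabolic subalgebra is familiar from the work of Karolinsky \cite{Ka}.

\section{The condition for $K$ to be quasi-classical}

We keep the notation of Section 3. If $\n=0$ then $\g=\h\oplus\m$. In this case let $\theta$ act as $1$ on $\h$ and as $-1$ on $\m$. By Proposition~\ref{par}, $\theta$ is an automorphism of $\g$ with $\theta^2=1$. We call it the \emph{involution of $K$}, allowing $\theta=1$. By (\ref{A}) and Lemma~\ref{pairs},
\begin{equation}\label{theta}
K_\infty x=\theta(x)K_\infty\qquad\qquad(x\in\g).
\end{equation}

\begin{prop}\label{qc}
The $K$-matrix $K$ is quasi-classical if and only if $\n=0$.
\end{prop}
\begin{proof}
For $x\in\n$ we have $K_\infty x=xK_\infty=-K_\infty x$. So if $K_\infty$ is invertible then $\n=0$.

Conversely, assume $\n=0$ and let $W=\ker K_\infty$. By (\ref{theta}), $W$ is a proper $\g$-submodule of $V$. Let $p:V\to V/W$ be the projection, and put $j(y)=pJ(y)|_W$ for $y\in\g$. It suffices to show that $j=0$, since then $W$ is a $Y$-submodule. By Lemma~\ref{lead},
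\begin{equation}\label{kill}
(p\otimes p)R(z)\,(W\otimes V+V\otimes W)=0.
\end{equation}
There are two cases.

Case (I): $\g$ acts nontrivially on $V/W$. For $w\in W$ and $w'\in V$, the coefficient of $z^{-2}$ in (\ref{kill}) gives $\sum_aj(T_a)w\otimes T^ap(w')=0$. The operators $T^a$ on $V/W$ are linearly independent, so $j=0$.

Case (II): $\g$ acts trivially on $V/W$. Then $px=0$ for $x\in\g$, and so $j(y)x=j([y,x])$ on $W$. In particular $\ker j$ is an ideal of $\g$. On $V(z)\otimes V(0)$ we have
$$
R(z)\Delta(J(y))=\Delta^{\rm op}(J(y))R(z).
$$
Restrict this equation to $W\otimes W$ and apply $p\otimes p$. The left-hand side vanishes by (\ref{kill}). Therefore
$$
\big(pJ(y)\otimes p+p\otimes pJ(y)\big)R(z)\,(W\otimes W)=0 .
$$
The coefficient of $z^{-2}$ gives
$$
0=\sum_aj([y,T_a])\otimes j(T^a)-\sum_aj(T_a)\otimes j([y,T^a])=2(j\otimes j)\big([y\otimes1,\Omega]\big).
$$
Since $[y\otimes 1,\Omega]\neq0$ for $y\neq0$, the map $j$ is not injective. Hence $j=0$.
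\end{proof}

\section{The linearized reflection equation}

The next lemma controls first-order variations of a quasi-classical $K$-matrix.

\begin{lem}\label{lin}
Let $K,\widetilde K$ be quasi-classical $K$-matrices with involution $\theta$, both of the form $K_\infty+O(u^{-1})$. Let
$$
\kappa=u^nK_\infty\big(b+O(u^{-1})\big)\in\cH,\qquad 0\neq b\in\End(V),
$$
and assume that $\cE(\kappa,K)+\cE(\widetilde K,\kappa)=0$. Then $b=q+c$ with $q\in\g$ and $c\in\C$. If $q\in\h$, then {\rm (i), (ii)} hold.
\begin{enumerate}
\item[{\rm (i)}] If $[q,\h]\neq0$ then $n=1$.
\item[{\rm (ii)}] If $[q,\m]\neq0$ then $n=-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $V'$ with $V$ by means of $K_\infty$. Then $x\in\g$ acts on $V'$ as $\theta(x)$, and $R''_{21}=R_{12}$ by Lemma~\ref{lead}.

Put $u=v+z$ in the hypothesis and let $v\to\infty$. The coefficient of $v^n$ shows that $b_1+b_2$ commutes with $R(z)$. In particular it commutes with $\Omega$, so
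$$
\sum_a[b,T_a]\otimes T^a=-\sum_aT_a\otimes[b,T^a].
$$
Thus $[b,\g]\subseteq\g$. Every derivation of $\g$ is inner, so $b=q+c$ with $q\in\g$ and $c$ commuting with $\g$. Now $c_1+c_2$ commutes with $R(z)$, and $c$ is a scalar by Lemma~\ref{schur}.

Next replace $(u,v)$ by $(su,sv)$ and let $s\to\infty$. In $\cE(A,B)$ the two terms in which every $R$-matrix is replaced by $1$ cancel exactly. So the first possible contribution has order $s^{n-1}$, and it gives
$$
\frac{[u^nq_1+v^nq_2,\ \Omega]}{u-v}=\frac{[u^nq_1-v^nq_2,\ \Omega^\theta]}{u+v},
\qquad\text{where }\ \Omega^\theta=\sum_a\theta(T_a)\otimes T^a .
$$
Identify $\g\otimes\g$ with $\End(\g)$, so that $\Omega$ becomes $1$ and $\Omega^\theta$ becomes $\theta$. For $q\in\h$ the equation becomes
$$
\frac{u^n-v^n}{u-v}\,\ad q=\frac{u^n+v^n}{u+v}\,(\ad q)\,\theta .
$$
If $\ad q$ is nonzero on $\h$, this forces $u^nv=v^nu$. If $\ad q$ is nonzero on $\m$, it forces $u^{n+1}=v^{n+1}$.
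\end{proof}

\section{The quasi-classical $K$-matrices}

This section concerns the case treated by Gombor \cite{Go}. We include a proof of the uniqueness statement needed later. For an involution $\theta$ of $\g$, let $\mathfrak z$ be the center of its fixed-point algebra $\h$. Recall that $\dim\mathfrak z\leq1$.

\begin{prop}\label{uniq}
Let $K,\widetilde K$ be quasi-classical $K$-matrices with the same involution $\theta$. Then their leading coefficients are proportional. Rescale them so that both have the form $K_\infty+O(u^{-1})$ and
$$
\tr(K_\infty^{-1}K)=\tr(K_\infty^{-1}\widetilde K)=\dim V.
$$
Then the coefficient of $u^{-1}$ in $K_\infty^{-1}(\widetilde K-K)$ lies in $\mathfrak z$, and it vanishes only if $\widetilde K=K$.
\end{prop}
\begin{proof}
Let $c=K_\infty^{-1}\widetilde K_\infty$. By (\ref{theta}), $c$ commutes with $\g$. By Lemma~\ref{lead}, $c\otimes c$ commutes with $R$. So $c$ is a scalar by Lemma~\ref{schur}.

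After rescaling, assume that $\kappa=\widetilde K-K$ is nonzero. By bilinearity,
$$
\cE(\kappa,K)+\cE(\widetilde K,\kappa)=\cE(\widetilde K,\widetilde K)-\cE(K,K)=0,
$$
so Lemma~\ref{lin} applies. The element $b$ there has trace zero, so $b=q\in\g$. It commutes with $\h$, because $\kappa$ and $K_\infty$ do.

Let $q'$ be the component of $q$ in $\m$. Then $[q',\h]=0$. Also $[q',\m]$ lies in $\h$ and is orthogonal to $\h$, so it is zero. Hence $q'=0$, and $q$ is a nonzero element of $\mathfrak z$. It follows that $[q,\m]\neq0$, and $n=-1$ by Lemma~\ref{lin}(ii).
\end{proof}

\begin{cor}\label{inv}
Every invariant $K$-matrix is quasi-classical. Up to equivalence there is at most one invariant $K$-matrix.
\end{cor}
\begin{proof}
If $\h=\g$ then $\m=\n=0$ and $\mathfrak z=0$. Apply Propositions~\ref{qc} and \ref{uniq}.
\end{proof}

\section{A transformation of $K$-matrices}

We now construct the $K$-matrices that are not quasi-classical.

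\begin{defn}\label{D}
For $Q\in\g$ define a $\C(u)$-linear map $D_Q:\cH\to\cH$ by
$$
D_Q\varphi=J(Q)\varphi-\varphi J(Q)-u(Q\varphi+\varphi Q)-\tfrac12\sum_a[Q,T_a]\,[T^a,\varphi].
$$
In the last sum, $[Q,T_a]\in\g$ acts on $V'$.
\end{defn}

The map $D_Q$ is linear in $Q$, and
\begin{equation}\label{equiv}
[x,D_Q\varphi]=D_{[x,Q]}\varphi+D_Q[x,\varphi]\qquad\qquad(x\in\g).
\end{equation}

Until the end of this section, fix a nonzero semisimple $H\in\g$ such that $\ad H$ has integer eigenvalues. Write $\g=\bigoplus_{i=-d}^d\g_i$ for the resulting grading, with $\g_d\neq0$, and put $\g_+=\bigoplus_{i>0}\g_i$. On any $\g$-module, the \emph{degree} of an eigenvector of $H$ is its eigenvalue. We take the bases $\{T_a\}$, $\{T^a\}$ to be homogeneous. For $Q\in\g_d$ the map $D_Q$ raises degrees by $d$, so it is nilpotent.

\begin{defn}
For $Q\in\g_d$ put
$$
Z=J(Q)-\tfrac12\sum_{T_a\in\g_0}[Q,T_a]\,T^a\ \in Y .
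$$
\end{defn}

\begin{lem}\label{Z}
The following {\rm (i)--(iii)} hold.
\begin{enumerate}
\item[{\rm (i)}] $\Delta(Z)-Z\otimes1-1\otimes Z\in\g\otimes\g_+$.
\item[{\rm (ii)}] $[x,Z]\in U(\g_+)$ for all $x\in\g_+$.
\item[{\rm (iii)}] Let $\varphi\in\cH$ commute with $\g_+$, and view it as a map $V(u)\to V'(-u)$. Then $Z\varphi-\varphi Z=D_Q\varphi$, and this map commutes with $\g_+$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $[Q\otimes1,\Omega]=\sum_a[Q,T_a]\otimes T^a$. Since $Q$ commutes with $\g_+$, only the terms with $T^a$ of degree at least $0$ occur. Let $\delta$ be the sum of the terms with $T^a\in\g_0$. The other terms lie in $\g\otimes\g_+$. By (\ref{cop}), the expression in (i) equals
$$
\tfrac12[Q\otimes1,\Omega]-\tfrac12\delta-\tfrac12\delta_{21},
$$
and $\delta_{21}\in\g_0\otimes\g_d$.

(ii) We have $[x,J(Q)]=J([x,Q])=0$. For $T_a\in\g_0$ we have $[Q,T_a]\in\g_d$, and so
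$$
\big[x,\,[Q,T_a]T^a\big]=[Q,T_a]\,[x,T^a]\in U(\g_+).
$$

(iii) The element $J(Q)$ of $Z$ contributes the first three terms of $D_Q\varphi$. Since $\varphi$ commutes with $\g_d$, the quadratic part of $Z$ contributes $-\frac12\sum_{T_a\in\g_0}[Q,T_a][T^a,\varphi]$. The remaining terms of the sum in Definition~\ref{D} vanish. Indeed $[Q,T_a]=0$ if $T_a$ has positive degree, and $[T^a,\varphi]=0$ if $T_a$ has negative degree. Finally, for $x\in\g_+$ we have $[x,[Z,\varphi]]=[[x,Z],\varphi]=0$ by (ii).
\end{proof}

\begin{prop}\label{twist}
Let $K$ be a $K$-matrix that commutes with $\g_+$, and let $Q\in\g_d$. Then $\exp(D_Q)K$ is a $K$-matrix that commutes with $\g_+$.
\end{prop}
\begin{proof}
The element $Z$ has degree $d>0$, so it acts nilpotently on every finite-dimensional $Y$-module. Put $\widehat K=\exp(D_Q)K$. By Lemma~\ref{Z}(iii), $\widehat K$ commutes with $\g_+$ and equals $e^ZKe^{-Z}$. In particular it is invertible.

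Let $A$ be a finite-dimensional $Y$-module, and let $\varphi\in\cH$ commute with $\g_+$. By Lemma~\ref{Z}(i) and (iii),
$$
\Delta(Z)(1\otimes\varphi)-(1\otimes\varphi)\Delta(Z)=1\otimes D_Q\varphi
$$
as maps $A\otimes V(u)\to A\otimes V'(-u)$. Since $D_Q\varphi$ again commutes with $\g_+$, we may iterate. This gives
$$
e^{\Delta(Z)}(1\otimes K)\,e^{-\Delta(Z)}=1\otimes\widehat K .
$$
Now conjugate each factor of (\ref{braid}) by $e^{\Delta(Z)}$. The factors $\check R$ are $Y$-linear, so they are unchanged. The factors $1\otimes K$ become $1\otimes\widehat K$. Hence $\widehat K$ satisfies (\ref{braid}).
\end{proof}

We record a standard fact from highest weight theory. The $\g_+$-invariant vectors of a finite-dimensional irreducible $\g$-module form an irreducible $\g_0$-module, so they all have the same degree. This degree is $0$ for the trivial module and is positive otherwise, because $\g$ is simple. For the adjoint module these vectors form $\g_d$. Consequently, an element $K\in\cH$ that commutes with $\g_+$ is a sum of components of nonnegative degree, and its component $K^0$ of degree $0$ commutes with $\g$.

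\begin{prop}\label{converse}
Let $K$ be a $K$-matrix that commutes with $\g_+$. Then $K^0$ is an invariant $K$-matrix, and $K=\exp(D_Q)K^0$ for some $Q\in\g_d$.
\end{prop}
\begin{proof}
The component of degree $0$ in $\cE(K,K)=0$ is $\cE(K^0,K^0)=0$. We have $K^0=\lim_{t\to-\infty}e^{tH}Ke^{-tH}$, and $H$ has trace zero on $V$ and on $V'$. So $\det K^0=\det K\neq0$. Thus $K^0$ is an invariant $K$-matrix. By Corollary~\ref{inv} we may rescale $K$ so that $K^0=K^0_\infty+O(u^{-1})$ with $K^0_\infty$ invertible. The involution of $K^0$ is $1$.

Call a nonzero $\kappa\in\cH$ a \emph{variation} if it is homogeneous of positive degree, commutes with $\g_+$, and satisfies
$$
\cE(\kappa,K^0)+\cE(K^0,\kappa)=0.
$$
Apply Lemma~\ref{lin} to a variation $\kappa$, with both $K$-matrices equal to $K^0$. The element $b$ has positive degree, so $b=q\in\g$. It commutes with $\g_+$, so $q\in\g_d$. By Lemma~\ref{lin}(i) we have $n=1$. Therefore
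\begin{equation}\label{var}
\text{every variation has degree $d$ and equals } uK^0_\infty q+O(1)\text{ with }0\neq q\in\g_d .
\end{equation}
Consider any $K$-matrix that commutes with $\g_+$ and has component $K^0$ in degree $0$. Its component of least positive degree, if there is one, is a variation. This follows by taking the component of that degree in the reflection equation.

If $K=K^0$, take $Q=0$. Otherwise let $\kappa$ be the component of $K$ of least positive degree. Let $q$ be as in (\ref{var}) and put $Q=-q/2$. By Proposition~\ref{twist},
$$
\widehat K=\exp(-D_Q)K
$$
is a $K$-matrix that commutes with $\g_+$. Its component of degree $0$ is $K^0$, and it has no component of degree strictly between $0$ and $d$. Its component of degree $d$ is $\kappa-D_QK^0$. Since $K^0$ commutes with $\g$,
\begin{equation}\label{DK}
D_QK^0=J(Q)K^0-K^0J(Q)-2uK^0Q=-2uK^0_\infty Q+O(1).
\end{equation}
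So $\kappa-D_QK^0=O(1)$. By (\ref{var}) this is not a variation, so it is zero. By (\ref{var}) again, $\widehat K$ has no component of positive degree at all. Hence $\widehat K=K^0$ and $K=\exp(D_Q)K^0$.
\end{proof}

\section{Classification of the $K$-matrices that are not quasi-classical}

\begin{defn}
Let $\cN$ be the set of nonzero $Q\in\g$ such that $(\ad Q)^3=0$.
\end{defn}

\begin{lem}\label{N}
A nonzero element $Q\in\g$ lies in $\cN$ if and only if $Q\in\g_d$ for some grading as in Section~7.
\end{lem}
\begin{proof}
If $Q\in\g_d$ then $(\ad Q)^3$ raises degrees by $3d>2d$, so it is zero. Conversely let $Q\in\cN$. By the Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(Q,H,F)$. Each irreducible summand of $\g$ under this triple has dimension at most $3$. So the grading by $H$ has $d=2$, and $Q\in\g_2$.
\end{proof}

\begin{thm}\label{main}
Let $\g$ be a complex simple Lie algebra. Let $V,V'$ be finite-dimensional irreducible $Y(\g)$-modules of equal dimension greater than $1$.
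\begin{enumerate}
\item[{\rm (i)}] Assume that there is no invariant $K$-matrix. Then every $K$-matrix is quasi-classical.
\item[{\rm (ii)}] Assume that $K^0$ is an invariant $K$-matrix. Then the map
$$
Q\ \longmapsto\ K_Q=\exp(D_Q)K^0
$$
induces a bijection from $\cN$ to the set of equivalence classes of $K$-matrices that are not quasi-classical. The symmetry algebra of $K_Q$ is the centralizer of $Q$ in $\g$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $K$ be a $K$-matrix that is not quasi-classical. By Propositions~\ref{par} and \ref{qc}, $K$ commutes with the nilradical $\n$ of a proper parabolic subalgebra. Choose $H$ so that $\g_+=\n$. By Proposition~\ref{converse} there is an invariant $K$-matrix. This proves (i). In the situation of (ii), Proposition~\ref{converse} and Corollary~\ref{inv} show that $K$ is equivalent to $K_Q$ for some $Q\in\g_d$. Here $Q\neq0$ by Corollary~\ref{inv}, so $Q\in\cN$ by Lemma~\ref{N}.

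Now let $Q\in\cN$, and choose a grading with $Q\in\g_d$. By Proposition~\ref{twist}, $K_Q$ is a $K$-matrix. The element $D_Q^kK^0$ commutes with $\g_+$ and has degree $kd$. So its component in the trivial isotypic part of $\cH$ is zero for $k\neq0$. Likewise its component in the adjoint isotypic part is zero for $k\neq1$. By (\ref{equiv}) and (\ref{DK}), the map $x\mapsto D_xK^0$ from $\g$ to $\cH$ is $\g$-linear and injective. It follows that the trivial and adjoint isotypic components of $K_Q$ are $K^0$ and $D_QK^0$, respectively.

Suppose that $K_Q=fK_{Q'}$ with $f\in\C(u)$. Comparing these two components gives $f=1$ and then $Q=Q'$. Similarly, if $x\in\g$ commutes with $K_Q$, then it commutes with $D_QK^0$, and so $[x,Q]=0$. Conversely, if $[x,Q]=0$ then $x$ commutes with $K_Q$ by (\ref{equiv}). Thus the symmetry algebra $\h$ of $K_Q$ is the centralizer of $Q$.

Finally, $\h^\perp=[Q,\g]$ contains $Q$. Hence $\h\cap\h^\perp\neq0$, and $K_Q$ is not quasi-classical by Proposition~\ref{qc}.
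\end{proof}

\begin{cor}\label{all}
Every $K$-matrix is of exactly one of the following two kinds.
\begin{enumerate}
\item[{\rm (i)}] Its symmetry algebra $\h$ is the fixed-point algebra of an automorphism $\theta$ with $\theta^2=1$. Up to equivalence it is determined by $\theta$ if $\h$ is semisimple, and by $\theta$ and one complex parameter otherwise.
\item[{\rm (ii)}] It is equivalent to $K_Q$ for a unique $Q\in\cN$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Propositions~\ref{qc} and \ref{uniq} with Theorem~\ref{main}.
\end{proof}

\section{Explicit solutions}

In this section assume that $V'=V$ and that $V\otimes V$ is multiplicity-free as a $\g$-module. Then $R_{12}=R_{21}$, and the values of $R$ commute with each other. So $K^0=1$ is an invariant $K$-matrix, and Theorem~\ref{main}(ii) applies.

\begin{prop}\label{long}
Let $Q$ be a root vector for a long root. Then
$$
K_Q(u)=(1-Q)^{2u}=\sum_{k\geq0}\binom{2u}{k}(-Q)^k .
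$$
\end{prop}
\begin{proof}
Take for $H$ the corresponding coroot. Then $d=2$ and $\g_2=\C Q$. The algebra $\g_0$ acts on $Q$ by a character $\chi$, and $\sum_{T_a\in\g_0}\chi(T_a)\chi(T^a)=2$. The operator $Q^k$ commutes with $J(Q)$ and with $\g_+$. Therefore
$$
D_QQ^k=-2uQ^{k+1}+\tfrac k2\sum_{T_a\in\g_0}\chi(T_a)\chi(T^a)\,Q^{k+1}=(k-2u)\,Q^{k+1}.
$$
The formula follows by summing the exponential series.
\end{proof}

\begin{cor}
Let $\g=\mathfrak{sl}_2$, and let $V=V'$ be the evaluation module of spin $s$, with weight basis $w_0,\ldots,w_{2s}$ ordered by weight. Up to equivalence and conjugation by $SL_2(\C)$, every $K$-matrix is one of the following:
\begin{enumerate}
\item[{\rm (i)}] the identity;
\item[{\rm (ii)}] the diagonal matrix $w_k\mapsto\prod_{i=0}^{k-1}\dfrac{\xi+i+u}{\xi+i-u}\;w_k$, where $\xi\in\C$;
\item[{\rm (iii)}] $(1-Q)^{2u}$, where $Q$ is the raising operator.
\end{enumerate}
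\end{cor}
\begin{proof}
The matrices in (ii) are the known $K$-matrices obtained by fusion from the diagonal solution of spin $\frac12$ \cite{MN}. They are quasi-classical, and their symmetry algebra is the Cartan subalgebra. For these matrices, the coefficient of $u^{-1}$ in $K_\infty^{-1}K$ acts on $w_k$ as $2k\xi+k(k-1)$. Modulo scalars, it therefore runs over a whole coset of $\mathfrak z$ as $\xi$ varies. By Proposition~\ref{uniq} there are no other quasi-classical $K$-matrices with this involution, up to equivalence.

All nontrivial involutions of $\mathfrak{sl}_2$ are conjugate, and so are all elements of $\cN$. The result now follows from Corollary~\ref{all} and Proposition~\ref{long}.
\end{proof}

\section{Comments}

By (\ref{equiv}), conjugating $K_Q$ by the group of $\g$ amounts to conjugating $Q$. So there are only finitely many conjugacy classes of $K$-matrices that are not quasi-classical. They are indexed by the nilpotent orbits of height two, which are as follows \cite{Pa}. In the classical types we give the Jordan type, and in the exceptional types the Bala--Carter label.

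\begin{center}
\begin{tabular}{c|l}
$\g$ & orbits in $\cN$\\ \hline
$\mathfrak{sl}_N,\ \mathfrak{sp}_N$ & $(2^r,1^{N-2r})$, $r\geq1$\\
$\mathfrak{so}_N$ & $(2^{2r},1^{N-4r})$, $r\geq1$, and $(3,1^{N-3})$\\
$G_2$ & $A_1$\\
$F_4$ & $A_1,\ \widetilde A_1$\\
$E_6,\ E_8$ & $A_1,\ 2A_1$\\
$E_7$ & $A_1,\ 2A_1,\ (3A_1)''$
\end{tabular}
\end{center}

For the vector representation of $\mathfrak{sl}_N$ one finds $K_Q=1-2uQ$ with $Q^2=0$, in agreement with \cite{A2}.

The $7$-dimensional module of $G_2$ and the $26$-dimensional module of $F_4$ extend to the Yangian \cite{Dr}, and their tensor squares are multiplicity-free. Up to equivalence and conjugation they therefore carry exactly one and exactly two $K$-matrices, respectively, that are not quasi-classical. In both cases a long root vector $Q$ gives the solution $1-2uQ$. We have not found these solutions in the literature. They occur even though $\mathfrak z=0$ for every involution of $G_2$ and $F_4$, so that no quasi-classical solution has a free parameter.

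We have not addressed the existence of quasi-classical $K$-matrices for a given involution and a given pair $V,V'$. This includes the existence of the invariant $K$-matrix outside the setting of Section~9. For constructions of these solutions we refer to \cite{DMS,Ma,UK}.

\end{document}
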